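\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sequential Testing of Arbitrary Functions under Noise and\\ Tight Bounds for Explainable Halfspace Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential testing, one pays to inspect independent random components in order to learn a function $f$ of their states. Constant-factor guarantees have so far been obtained for one class of functions at a time. We give one that holds for \emph{every} function, as soon as the tests are slightly imperfect. If each test has false-positive and false-negative rates between $\beta$ and $1/2$, then a polynomial-time greedy policy comes within $\eps$ of the accuracy of any adaptive policy, at $O(\beta^{-2}\eps^{-4})$ times its expected cost. Costs and probabilities are arbitrary, and $f$ is a black box. With perfect tests, a similar guarantee holds for every noise-stable function. In particular, we obtain the ratio $O(\log^2 d/\eps^5)$ for an intersection of $d$ halfspaces, where the previous ratios grew polynomially with $d$ or with the number of components. We also determine the adaptivity gap of explainable $d$-halfspace evaluation, in which no error is allowed. We give a non-adaptive $O(d)$-approximation, improving the $O(d^2\log d)$ bound of Ghuge, Gupta and Nagarajan, and no non-adaptive policy can do better in general. All the results extend to batched tests.
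\end{abstract}

\section{Introduction}

A physician or a maintenance engineer can rarely afford every available test. Tests are instead chosen one after another, until enough is known to reach a diagnosis. In the standard model of this process, a system has $n$ independent random components, each test has a cost, and the diagnosis is a function $f$ of the component states. The aim is a policy of low expected cost; see \cite{Unl04} for a survey.

Good algorithms are known when $f$ has a special form. There is an exact algorithm for $k$-out-of-$n$ functions \cite{BD81}, and a constant-factor approximation for a single halfspace \cite{DHK16}. Ghuge, Gupta and Nagarajan \cite{GGN} extended the constant factor to score classification, where one locates a weighted sum among several intervals. Each of these algorithms relies on the structure of its function class. The broader question is how general $f$ can be while a constant factor remains possible.

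The difficulty is already visible for the intersection of $d$ halfspaces, where two incomparable results are known. For policies that must justify their answer with a witness, \cite{GGN} gave the ratio $O(d^2\log d)$. For policies that may err with small probability, Blanc, Lange and Tan \cite{BLT21} gave the ratio $O(\sqrt{n\log d}/\eps^2)$ on uniformly random inputs. The first bound is polynomial in $d$ and the second is polynomial in $n$.

We show that, when a small error is allowed, no algebraic structure is needed. It suffices that the diagnosis is stable under a little noise. This always holds when the tests are imperfect, so in that setting every function has a constant-factor approximation. It also holds for intersections of halfspaces with perfect tests, and gives a ratio that is polylogarithmic in $d$ and independent of $n$. By a separate argument, we find the exact order of the adaptivity gap when a witness is required.

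\subsection{Problem Definitions}

We write $[n]=\{1,\dots,n\}$, and $a(A)=\sum_{i\in A}a_i$ for a vector $a$ and a set $A$.

\paragraph{Sequential Testing with Errors.}
There are $n$ tests with independent outcomes $X=(X_1,\dots,X_n)$, each taking finitely many values. Test $i$ costs $c_i>0$ and can be performed once. The system has a \emph{status} $L$, which lies in a finite set and is jointly distributed with $X$. Let $F(x)$ be the probability vector of $L$ given $X=x$. A \emph{policy} $\pi$ performs tests adaptively, possibly using randomness, and then guesses $L$. Its probability of guessing wrongly is $\err(\pi)$. Our algorithms only need to sample each $X_i$, and to sample from $F(x)$ for a given $x$.

A \emph{$(K,\eps)$-approximation} is a polynomial-time policy that, given a budget $B>0$,
\begin{itemize}
\item has expected cost at most $K\cdot B$, and
\item has error at most $\err(\pi)+\eps$, for every policy $\pi$ of expected cost at most $B$.
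\end{itemize}
Running times may depend polynomially on the inverses of the accuracy and noise parameters. If a target error is given in place of a budget, one can try budgets that are powers of two and estimate each error by simulation.

\paragraph{Perfect and Imperfect Tests.}
With \emph{perfect tests}, $L=f(X)$ for a function $f$. With \emph{imperfect tests}, component $i$ has a hidden state $Y_i$ from a finite set, the pairs $(Y_i,X_i)$ are independent with known distributions, and $L=f(Y)$. In both cases, black-box access to $f$ is enough to sample from $F(x)$. Test $i$ is \emph{$\beta$-imperfect} if
\begin{equation}\label{eq:imperfect}
\Var\big(\E[\phi(Y_i)\mid X_i]\big)\le(1-\beta)\,\Var\big(\phi(Y_i)\big)\qquad\text{for every real function }\phi .
\end{equation}
One example is a binary test whose false-positive and false-negative rates lie in $[\beta,1/2]$. Another is a test that independently returns ``inconclusive'' with probability $\beta$.

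\paragraph{Noise Sensitivity.}
Obtain $X^\delta$ from $X$ by resampling each coordinate independently with probability $\delta$. Define
\[
\NS_\delta(F)=\tfrac12\,\E\|F(X)-F(X^\delta)\|^2 ,
\]
where the norm is Euclidean. With perfect tests this is the usual noise sensitivity $\NS_\delta(f)=\Pr[f(X)\ne f(X^\delta)]$.

\paragraph{Explainable $d$-Halfspace Evaluation.}
In this problem from \cite{GGN}, the tests are perfect and the $X_i$ are non-constant bits. We are given halfspaces $h_k(X)=\mathbf 1[\sum_i w_{ki}X_i\ge t_k]$ for $k\in[d]$, and an aggregation function $g:\{0,1\}^d\to\{0,1\}$. A policy may stop only when it has a \emph{witness}. This is a set of halfspaces whose values are forced by the observed outcomes and which in turn determine $g(h_1,\dots,h_d)$. As in \cite{GGN}, we assume that witnesses can be recognized efficiently. A policy is \emph{non-adaptive} if its order of tests is chosen before any outcome is seen. The \emph{adaptivity gap} is the worst-case ratio between the best non-adaptive and the best adaptive expected costs.

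\paragraph{Batch Costs.}
More generally, a policy may test a set $A$ in one step at cost $C(A)$. Here $C$ is monotone and subadditive, and $C(A)=0$ only for $A=\emptyset$. An \emph{$\alpha$-ratio oracle} takes a nonempty set $N$ and weights $a\ge0$. It returns a nonempty $A\subseteq N$ whose ratio $a(A)/C(A)$ is within a factor $\alpha$ of the maximum. The main example is the \emph{setup cost} model, where $C(A)=\kappa+c(A)$ for nonempty $A$. There the best set is a prefix in decreasing order of $a_i/c_i$, so $\alpha=1$. Additive costs are the case $\kappa=0$.

\subsection{Results and Techniques}

Our main result places no restriction on $f$. Let $v^*=\min_\ell\Pr[L\ne\ell]$ be the error of the best guess made without testing.

\begin{theorem}\label{thm:imperfect}
If all tests are $\beta$-imperfect, then every function $f$ has an $(O(\beta^{-2}\eps^{-4}),\eps)$-approximation. Moreover, given $v^*$ to within a factor of two, one can achieve error at most $(1+\eps)\,\err(\pi)$, for every policy $\pi$ of expected cost at most $B$, at expected cost $O(\beta^{-6}\eps^{-4})\cdot B$. In this case the running time is also polynomial in $1/v^*$.
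\end{theorem}

The ratio does not depend on $n$, the costs, the distributions or the number of possible statuses. The second part keeps the guarantee meaningful when the condition being diagnosed is rare. To our knowledge, no constant-factor guarantee for arbitrary functions was known at any noise level.

With perfect tests, the noise sensitivity of $f$ takes the place of the noise in the tests.

\begin{theorem}\label{thm:stable}
With perfect tests, every function $f$ has, for all $\delta,\eps\in(0,1)$, a
\[
\Big(1+\frac{32\,\NS_\delta(f)}{\eps^2\delta^2},\ \ \eps+\NS_\delta(f)\Big)\text{-approximation.}
\]
\end{theorem}

The previous general guarantee \cite{BLT21} has ratio $\Inf(f)/\eps^2$ for uniformly random bits, where $\Inf(f)$ is the total influence. It is the better bound when the total influence is small, as it is for DNF formulas. But the total influence is $\Theta(\sqrt n)$ even for the majority function, whereas noise sensitivity gives bounds that are free of $n$.

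\begin{theorem}\label{thm:classes}
With perfect tests and any product distribution, there is a $(K,\eps)$-approximation with:
\begin{itemize}
\item $K=O(\log^2 d/\eps^5)$ for an intersection of $d\ge2$ halfspaces;
\item $K=O(d^4/\eps^5)$ for an arbitrary function of $d$ halfspaces;
\item $K$ depending only on $r$ and $\eps$ for a polynomial threshold function of degree $r$.
\end{itemize}
\end{theorem}

No witness is required of either policy in these three theorems, and the small extra error is essential to our proofs. Our second main result is in the zero-error model of \cite{GGN}.

\begin{theorem}\label{thm:explain}
Explainable $d$-halfspace evaluation has a randomized polynomial-time non-adaptive $O(d)$-approximation against the optimal adaptive policy, even with setup costs. Its adaptivity gap is $\Theta(d)$. The lower bound holds for intersections of halfspaces, even if the non-adaptive policy needs no witness and may err with probability $1/4$.
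\end{theorem}

Thus the polylogarithmic ratio in Theorem~\ref{thm:classes} requires adaptivity. However, a few rounds of it are enough.

\begin{theorem}\label{thm:batch}
Theorems~\ref{thm:imperfect}--\ref{thm:classes} hold for any batch cost with an $\alpha$-ratio oracle, with the ratio multiplied by $\alpha$. For additive costs, each ratio $K$ in those theorems can be replaced by $2K$ while using at most $2K$ rounds of testing in expectation.
\end{theorem}

\paragraph{Overview of techniques.}
The policy behind Theorems~\ref{thm:imperfect}--\ref{thm:classes} keeps testing while some test has large \emph{noisy influence} per unit cost. Each such test lowers the expected noise sensitivity of the remaining problem, which bounds the cost. This score and this potential come from work on decision tree learning \cite{BGLT20,BLT22}.

The difficulty is to show that, once the policy stops, no cheap policy can learn much more. Earlier analyses use the OSSS inequality \cite{OSSS05}, which involves $L_1$ influences. Passing from these to the $L_2$ score loses a factor equal to the number of tests made by the competitor. A version of OSSS for squared distances, on which \cite{BGLT20} relied, turned out to be false; see the discussion in \cite{BLT22}. We instead use the argument behind the revealment theorem of Schramm and Steif \cite{SS10}. Run with a separate weight for each coordinate, it gives an $L_2$ inequality for homogeneous functions. Noise damps the high degrees geometrically, so the degrees can be summed at a loss of only $1/\delta$.

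For Theorem~\ref{thm:explain}, we start from the idea in \cite{GGN} of a fixed set whose random reward is likely to exceed that of any cheap adaptive policy. They build one such set for each of $2d$ rewards and take a union bound. We build one set for all the rewards together. If the competitor's testing probabilities were known, we could sample tests at inflated rates. The chance of losing in one coordinate would then be controlled by the competitor's share of the sampled reward. Online gradient ascent removes the need to know those probabilities.

\subsection{Related Work}

Most work on stochastic function evaluation concerns zero-error policies for specific classes, including halfspaces \cite{DHK16}, monotone DNF formulas \cite{AHKU17} and score classification \cite{GGHK18,GGN}. Hellerstein, Plank and Schewior \cite{HPS26} recently gave a constant factor for conjunctions of $k$-out-of-$n$ functions on disjoint variables. For general halfspaces they cite the $O(d^2\log d)$ bound, and we know of no later improvement. The model with errors is that of \cite{BLT21}. Nadimpalli, Qiao and Rubinfeld \cite{NQR25} study it with unknown costs, again in terms of total influence. Imperfect tests have been studied for $k$-out-of-$n$ systems \cite{WTL13} and in Bayesian active learning \cite{GKR10}. Setup costs are treated in \cite{GGN,TXN25}, and subadditive costs for the AND function in \cite{HNT25}.

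For stochastic set cover on $m$ elements, Goemans and Vondr\'ak \cite{GV06} placed the adaptivity gap between $\Omega(m)$ and $O(m^2)$. Agarwal, Assadi and Khanna \cite{AAK19} closed this gap up to logarithmic factors. Theorem~\ref{thm:cover} below gives $O(m)$ for arbitrary nonnegative rewards and any monotone stopping rule. Our use of inflated marginals in a zero-sum game is in the spirit of the stable lotteries of Cheng, Jiang, Munagala and Wang \cite{CJMW19}.

\subsection{Organization}

In \S\ref{sec:prelim} we collect facts about noise sensitivity. The greedy policy is analyzed in \S\ref{sec:greedy}, and applied in \S\ref{sec:apps}. In \S\ref{sec:dominate} we construct the dominating set, which \S\ref{sec:explain} uses for explainable evaluation. Batch costs are covered in \S\ref{sec:batch}.

\section{Preliminaries on Noise Sensitivity}\label{sec:prelim}

Fix $\delta\in(0,1)$, let $\rho=1-\delta$, and write $\NS$ for $\NS_\delta$. Let $G$ be a vector-valued function of the outcomes in a set $N\subseteq[n]$, and let $\|G\|_2^2=\E\|G(X_N)\|^2$. We use the Efron--Stein decomposition $G=\sum_{S\subseteq N}G_S$; see \cite[Chapter 8]{OD14}. The term $G_S$ depends only on $X_S$, and has mean zero in each coordinate of $S$ when the others are fixed. The terms are mutually orthogonal, and $G_\emptyset=\E G$.

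The noise operator $TG(x)=\E[G(x^\delta)]$ satisfies $TG=\sum_S\rho^{|S|}G_S$. Hence
\begin{equation}\label{eq:ns}
\NS(G)=\|G\|_2^2-\E\ip{G}{TG}=\sum_S(1-\rho^{|S|})\|G_S\|_2^2\ \ge\ \|G-TG\|_2^2 .
\end{equation}
The \emph{noisy influence} of $i\in N$ is
\[
\Inf_i(G)=\sum_{S\ni i}\rho^{|S|-1}\|G_S\|_2^2 .
\]

\begin{lemma}\label{lem:drop}
For $A\subseteq N$, let $G'$ be the function on $N\setminus A$ obtained by fixing the random outcomes $X_A$ in $G$. Then $\E[\NS(G')]\le\NS(G)-\delta\sum_{i\in A}\Inf_i(G)$.
\end{lemma}
\begin{proof}
The term of $G'$ indexed by $S'\subseteq N\setminus A$ is $\sum_{J\subseteq A}G_{S'\cup J}$, with $X_A$ fixed. Its expected squared norm is $\sum_{J\subseteq A}\|G_{S'\cup J}\|_2^2$. So by \eqref{eq:ns},
\[
\NS(G)-\E[\NS(G')]=\sum_S\rho^{|S|}\big(\rho^{-|S\cap A|}-1\big)\|G_S\|_2^2 .
\]
Bernoulli's inequality gives $\rho^{-j}-1\ge j\delta/\rho$. The right side is therefore at least $\delta\sum_S|S\cap A|\,\rho^{|S|-1}\|G_S\|_2^2$, which equals $\delta\sum_{i\in A}\Inf_i(G)$.
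\end{proof}

\paragraph{Estimating influences.}
Suppose that $G$ is $F$ with some outcomes fixed. Draw a fresh sample $Z$ of $X_N$. Obtain $Z'$ by resampling each coordinate other than $i$ with probability $\delta$. Then obtain $Z''$ from $Z'$ by resampling coordinate $i$. We have
\[
\E\ip{G(Z)}{G(Z')}-\E\ip{G(Z)}{G(Z'')}=\sum_S\rho^{|S\setminus\{i\}|}\|G_S\|_2^2-\sum_{S\not\ni i}\rho^{|S|}\|G_S\|_2^2=\Inf_i(G).
\]
Each inner product is the probability that two independently sampled statuses agree. So $\Inf_i(G)$ has an unbiased estimator with values in $[-1,1]$, which requires no actual tests.

\paragraph{Transcripts.}
The \emph{transcript} of a policy consists of its random coins, the tests it performed and their outcomes. We use two standard facts. First, given the transcript, the untested outcomes are independent and have their original distributions. Second, the event that test $i$ is performed is independent of $X_i$, because it is determined by the coins and the other outcomes.

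\section{A Greedy Policy with a Guarantee for Every Function}\label{sec:greedy}

We work directly with a batch cost $C$ and an $\alpha$-ratio oracle. If a competitor tests the set $Q$ in total, we charge it only $C(Q)$. By subadditivity, this is at most what it pays. We are also given a number $v\in(0,1]$ such that $\Pr[L\ne\ell_0]\le v$ for some status $\ell_0$. The choice $v=1$ is always allowed.

\begin{theorem}\label{thm:greedy}
Let $\delta,\eps\in(0,1)$ and $\nu=\NS_\delta(F)$. Algorithm~\ref{alg:greedy} is a policy $\ALG$ with the following properties.
\begin{itemize}
\item {\bf Cost:} its expected cost is at most $\big(1+\frac{32\alpha\nu}{\eps^2\delta^2v}\big)B$.
\item {\bf Error:} $\err(\ALG)\le\err(\pi)+\eps v+2\sqrt{v\nu}$ for every policy $\pi$ whose tested set $Q$ has $\E[C(Q)]\le B$. With perfect tests, the last term can be replaced by $\nu$.
\end{itemize}
The running time is polynomial in $n,\alpha,1/\delta,1/\eps$ and $1/v$.
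\end{theorem}

\begin{algorithm}[h]
\caption{Greedy testing by noisy influence}\label{alg:greedy}
\begin{algorithmic}[1]
\State $\lambda\gets\eps^2\delta v/(32\alpha B)$, \ $\gamma\gets\eps^2\delta v/(64n)$, \ $N\gets[n]$, \ $G\gets F$
\While{$N\ne\emptyset$}
\State for each $i\in N$, compute an estimate $\hat a_i$ of $\Inf_i(G)$ and set $a_i\gets\max\{0,\hat a_i-\gamma\}$
\State let $A\subseteq N$ be the set returned by the ratio oracle for the weights $a$
\State {\bf if} $a(A)<\lambda\,C(A)$ {\bf then} leave the loop
\State test $A$, fix the observed outcomes in $G$, and set $N\gets N\setminus A$
\EndWhile
\State sample $M=\lceil64/(\eps v)^2\rceil$ statuses from the distribution $\E G$, and output the most frequent
\end{algorithmic}
\end{algorithm}

There are at most $n^2$ estimates. Let $\zeta=\lambda B/n$, so that $\zeta\le\eps v/4$. By Hoeffding's inequality, $O(\gamma^{-2}\log(2n/\zeta))$ samples per estimate make all of them accurate to within $\gamma$, except with probability $\zeta$.

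We analyze the \emph{ideal run}, in which any inaccurate estimate is replaced by the exact value. It agrees with the real run except with probability $\zeta$, and it always satisfies
\begin{equation}\label{eq:est}
\Inf_i(G)-2\gamma\le a_i\le\Inf_i(G).
\end{equation}
Let $\sigma$ be the transcript of the ideal run at the end of the loop. Let $N_\sigma$ and $G^\sigma$ be the final values of $N$ and $G$.

\begin{lemma}\label{lem:cost}
We have $\E[\NS(G^\sigma)]\le\nu$, and the expected cost of the real run is at most $\nu/(\delta\lambda)+B$.
\end{lemma}
\begin{proof}
In the ideal run, each tested batch $A$ has $\sum_{i\in A}\Inf_i(G)\ge\lambda C(A)$. By Lemma~\ref{lem:drop}, the sum of $\NS(G)$ and $\delta\lambda$ times the cost paid so far is a supermartingale. It starts at $\nu$, and both of its terms are nonnegative. This proves the first claim, and bounds the expected cost of the ideal run by $\nu/(\delta\lambda)$.

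In the real run, the batches are disjoint and $a_i\le1$, so the cost never exceeds $n/\lambda$. The event that the two runs differ therefore adds at most $\zeta n/\lambda=B$.
\end{proof}

Substituting $\lambda$ gives the cost bound. The error bound rests on the next lemma, which limits what any policy can learn about the smoothed function $TG$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $G$ be a vector-valued function of independent outcomes. For any policy, with transcript $\tau$ and tested set $Q$,
\[
\E\,\big\|\E[\,TG-\E G\mid\tau\,]\big\|^2\ \le\ \frac1\delta\ \E\Big[\sum_{i\in Q}\Inf_i(G)\Big].
\]
\end{lemma}

We finish the proof of the theorem before proving this lemma.

\begin{proof}[Proof of the error bound in Theorem~\ref{thm:greedy}]
We may assume that $\err(\pi)\le v$. Otherwise, compare with the policy that outputs $\ell_0$ without testing. Run $\pi$ on the same outcomes $X$, with independent coins. Let $h$ be the unit vector that indicates its guess, and let $u=h-e_{\ell_0}$. The guess differs from $\ell_0$ with probability at most $2v$, so $\E\|u\|^2\le4v$.

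Condition on $\sigma$. Then $\pi$ acts as a policy on the independent outcomes in $N_\sigma$. Write $G=G^\sigma$, and let $\bar G$ be its mean given $\sigma$. The functions $TG-\bar G$ and $G-TG$ have mean zero given $\sigma$. Hence the probability that $\pi$ is correct is
\begin{equation}\label{eq:split}
\E\ip{G}{h}=\E\ip{\bar G}{h}+\E\ip{TG-\bar G}{u}+\E\ip{G-TG}{u},
\end{equation}
where the expectations include the choice of $\sigma$. We bound the three terms in turn.

\emph{First term.} It is at most $\E[\max_\ell\bar G_\ell]$. Let $\hat p$ be the empirical distribution of the $M$ final samples. Then $\E\|\hat p-\bar G\|^2\le1/M$, and the most frequent status has $\bar G$-probability at least $\max_\ell\bar G_\ell-2\|\hat p-\bar G\|$. So the first term exceeds the success probability of the ideal run by at most $2/\sqrt M\le\eps v/4$.

\emph{Second term.} When the loop ends, the oracle's guarantee gives $a(A)\le\alpha\lambda C(A)$ for all $A\subseteq N_\sigma$. Apply this to $A=Q\cap N_\sigma$. By \eqref{eq:est} and the monotonicity of $C$,
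\[
\E\Big[\sum_{i\in Q\cap N_\sigma}\Inf_i(G)\Big]\le\alpha\lambda B+2\gamma n=\frac{\eps^2\delta v}{16}.
\]
The vector $u$ is determined by the transcript $\tau$ of $\pi$. So we may replace $TG-\bar G$ in the second term by $\E[TG-\bar G\mid\sigma,\tau]$. Now apply Cauchy--Schwarz, and then Lemma~\ref{lem:key} for each $\sigma$. The second term is at most $\sqrt{4v}\cdot\sqrt{\eps^2v/16}=\eps v/2$.

\emph{Third term.} By Cauchy--Schwarz, \eqref{eq:ns} and Lemma~\ref{lem:cost}, it is at most $2\sqrt{v\nu}$.

With perfect tests, each $G(x)$ is the indicator vector of a status. Then $\ip{G-TG}{h}\le1-\ip{G}{TG}$ at every point: there is equality if $h=G(x)$, and otherwise the left side is at most zero. The third term equals $\E\ip{G-TG}{h}$, so it is at most $\E[\NS(G^\sigma)]\le\nu$.

Passing from the ideal run to the real one adds at most $\zeta\le\eps v/4$ to the error. Adding up these bounds proves the theorem.
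\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $q_i=\Pr[i\in Q]$. For $j\ge1$, define
\[
G^{=j}=\sum_{|S|=j}G_S,\qquad D_j=\sum_iq_i\sum_{S\ni i,\ |S|=j}\|G_S\|_2^2 .
\]

\paragraph{A single degree.}
Following \cite{SS10}, we show that
\begin{equation}\label{eq:level}
\E\,\big\|\E[G^{=j}\mid\tau]\big\|^2\le D_j .
\end{equation}
Fix $\tau$, and view $G^{=j}$ as a function of the untested outcomes. A term $G_S$ with $S\cap Q=\emptyset$ is unchanged. Every other term now depends on fewer than $j$ outcomes, so it contributes nothing in degree $j$. Thus the restricted function has degree-$j$ part $\sum_{|S|=j,\,S\cap Q=\emptyset}G_S$. Its degree-zero part is $\E[G^{=j}\mid\tau]$. By orthogonality,
\[
\E\big[\|G^{=j}\|^2\mid\tau\big]\ \ge\ \big\|\E[G^{=j}\mid\tau]\big\|^2+\sum_{|S|=j,\ S\cap Q=\emptyset}\|G_S\|_2^2 .
\]
The left side has expectation $\sum_{|S|=j}\|G_S\|_2^2$. Taking expectations and rearranging gives
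\[
\E\,\big\|\E[G^{=j}\mid\tau]\big\|^2\le\sum_{|S|=j}\Pr[S\cap Q\ne\emptyset]\,\|G_S\|_2^2 .
\]
Since $\Pr[S\cap Q\ne\emptyset]\le\sum_{i\in S}q_i$, this proves \eqref{eq:level}.

\paragraph{Summing the degrees.}
We have $TG-\E G=\sum_{j\ge1}\rho^jG^{=j}$. By the triangle inequality, \eqref{eq:level} and Cauchy--Schwarz,
\[
\E\,\big\|\E[TG-\E G\mid\tau]\big\|^2\le\Big(\sum_{j\ge1}\rho^j\sqrt{D_j}\Big)^2\le\Big(\sum_{j\ge1}\rho^{j+1}\Big)\Big(\sum_{j\ge1}\rho^{j-1}D_j\Big).
\]
The first factor is at most $1/\delta$, and the second equals $\sum_iq_i\Inf_i(G)$. \qed

\section{Imperfect Tests and Noise-Stable Functions}\label{sec:apps}

Theorem~\ref{thm:stable} is the case $v=\alpha=1$ of Theorem~\ref{thm:greedy}. The other applications need bounds on $\nu$.

\subsection{Imperfect Tests}

We first check the two examples of \eqref{eq:imperfect}. A test that is exact except for being inconclusive with probability $\beta$ satisfies it with equality. For binary $X_i$ and $Y_i$, the ratio of the two variances in \eqref{eq:imperfect} is the squared correlation of $X_i$ and $Y_i$. If both error rates lie in $[\beta,1/2]$, this is
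\[
1-\frac{\E[\Var(X_i\mid Y_i)]}{\Var(X_i)}\le1-4\beta(1-\beta)\le1-\beta .
\]

\begin{lemma}\label{lem:imperfect}
If all tests are $\beta$-imperfect, then $\NS_\delta(F)\le2\delta v^*/\beta$, and every policy has error at least $\beta v^*/2$.
\end{lemma}
\begin{proof}
Let $\Phi(Y)$ be the indicator vector of $f(Y)$, so that $F=\E[\Phi\mid X]$. This conditional expectation is a tensor product of one-coordinate operators. Each of them preserves constants. By \eqref{eq:imperfect}, each maps mean-zero functions to mean-zero functions, with norm at most $\sqrt{1-\beta}$. Hence $F_S=\E[\Phi_S\mid X]$ and
\[
\|F_S\|_2^2\le(1-\beta)^{|S|}\|\Phi_S\|_2^2 ,
\]
as in \cite{Mos10}. Also, the quantity $V:=\sum_{S\ne\emptyset}\|\Phi_S\|_2^2=1-\sum_\ell\Pr[L=\ell]^2$ lies in $[v^*,2v^*]$.

We have $1-\rho^j\le j\delta$ and $j(1-\beta)^j\le\sum_{t\le j}(1-\beta)^t\le1/\beta$. So \eqref{eq:ns} gives $\NS_\delta(F)\le\delta V/\beta$, which is the first claim.

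For the second, any probability vector $p$ satisfies $1-\max_\ell p_\ell\ge\frac12(1-\|p\|^2)$. So even a policy that sees all of $X$ has error at least
\[
\tfrac12\big(1-\|F\|_2^2\big)=\tfrac12\sum_S\big(\|\Phi_S\|_2^2-\|F_S\|_2^2\big)\ge\tfrac12\beta V . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imperfect}]
Apply Theorem~\ref{thm:greedy} with accuracy $\eps'$, any $v\in[v^*,1]$, and $\delta=(\eps')^2\beta/8$. By Lemma~\ref{lem:imperfect}, $\nu\le2\delta v/\beta$, so $2\sqrt{v\nu}\le\eps'v$. The error is thus at most $\err(\pi)+2\eps'v$, and the expected cost is at most
\[
\Big(1+\frac{512\,\alpha}{\beta^2(\eps')^4}\Big)B .
\]
For the first part, take $v=1$ and $\eps'=\eps/2$. For the second, take $v\le2v^*$ and $\eps'=\eps\beta/8$. Then $2\eps'v\le\eps\beta v^*/2\le\eps\,\err(\pi)$ by Lemma~\ref{lem:imperfect}.
\end{proof}

\subsection{Halfspaces and Polynomial Threshold Functions}

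Over general outcome sets, a halfspace is a threshold of a sum $\sum_iw_i(X_i)$. A polynomial threshold function of degree $r$ is a threshold of a sum of terms, each depending on at most $r$ outcomes.

For a Boolean function $\psi$ on $\{0,1\}^M$, let $\AS(\psi)=\sum_{t=1}^M\Pr[\psi(z)\ne\psi(z^{\oplus t})]$. Here $z$ is uniform, and $z^{\oplus t}$ is $z$ with bit $t$ flipped. We use two theorems of Kane.
\begin{itemize}
\item If $\psi$ is an intersection of $d\ge2$ halfspaces, then $\AS(\psi)=O(\sqrt{M\log d})$ \cite{Kan14a}.
\item If $\psi$ is a polynomial threshold function of degree $r\ge2$, then \cite{Kan14b}
\[
\AS(\psi)\le\sqrt M\,(\log M)^{O(r\log r)}\,2^{O(r^2\log r)} .
\]
\end{itemize}
These transfer to arbitrary product distributions by a standard random partition \cite{Per04,BOW10}, which we include in the proof.

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Fix an integer $M\ge2$. Draw two independent copies $X^{(0)},X^{(1)}$ of $X$, and a uniformly random map $b:[n]\to[M]$. For $z\in\{0,1\}^M$, let $X(z)$ have $i$-th coordinate $X_i^{(z_{b(i)})}$, and put $\psi(z)=f(X(z))$. For uniform $z$ and $t$, the pair $(X(z),X(z^{\oplus t}))$ is distributed as $(X,X^{1/M})$. Hence
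\[
\NS_{1/M}(f)=\E[\AS(\psi)]/M .
\]
A term that depends on at most $r$ outcomes becomes a polynomial of degree at most $r$ in $z$. So halfspaces remain halfspaces, and degrees do not increase.

It follows that $\NS_{1/M}(f)=O(\sqrt{(\log d)/M})$ for an intersection of $d$ halfspaces. For any function of $d$ halfspaces, a union bound gives $O(d/\sqrt M)$. For polynomial threshold functions, the bound tends to zero with $M$ at a rate that depends only on $r$.

Choose $M$ so that $\NS_{1/M}(f)\le\eps/2$. This needs $M=O(\log d/\eps^2)$ in the first case and $M=O(d^2/\eps^2)$ in the second. Theorem~\ref{thm:stable}, with $\delta=1/M$ and accuracy $\eps/2$, now gives $K\le1+64M^2/\eps$.
\end{proof}

\section{Non-Adaptive Vector Covering with a Probabilistic Guarantee}\label{sec:dominate}

We now turn to the zero-error setting. Consider a set $N$ of at most $n$ items, with costs $c_i>0$ and independent random reward vectors $R_i\in\R_+^m$ that we can sample. The coordinates of a single reward may be correlated. Testing an item reveals its reward. We write $R(S)=\sum_{i\in S}R_i$, and use a superscript $k$ for coordinate $k$.

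\begin{theorem}\label{thm:dominate}
Given $B>0$ and $\eps\in(0,1)$, Algorithm~\ref{alg:dominate} runs in polynomial time, performs no tests, and returns a random set $S\subseteq N$ with the following properties.
\begin{itemize}
\item {\bf Cost:} $\E[c(S)]\le4mB/\eps$.
\item {\bf Reward:} for every adaptive policy whose tested set $O$ has $\E[c(O)]\le B$,
\[
\Pr\big[R^k(S)<R^k(O)\text{ for some }k\in[m]\big]\le\eps .
\]
\end{itemize}
\end{theorem}

For $m=1$, \cite{GGN} proves such a statement with cost $O(\frac1\eps\log\frac1\eps)B$, by a deterministic algorithm that is faster than ours. Applying it to each coordinate costs $O(m^2\log m)B$ for constant $\eps$.

Let $\eta=\eps/(4m)$ and $\mathcal K=\{y\in[0,1]^N:\ip cy\le B\}$. For $y\in\mathcal K$, let $H=\{i:y_i\ge\eta\}$. Let $Z$ contain each $i\notin H$ independently with probability $y_i/\eta$, and put $S(y)=H\cup Z$. Each item lies in $S(y)$ with probability at most $y_i/\eta$. So $\E[c(S(y))]\le B/\eta$, which is the cost bound.

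Define the \emph{share} of item $i$ by $s_i(y)=0$ for $i\in H$, and
\[
s_i(y)=\sum_{k=1}^m\E\left[\frac{R_i^k}{R_i^k+R^k(Z\setminus\{i\})}\right]\qquad\text{for }i\notin H ,
\]
with the convention $0/0=0$. One sample of $(R,Z)$ gives an unbiased estimate of $s(y)$ with entries in $[0,m]$.

\begin{algorithm}[h]
\caption{$\textsc{Dominate}(N,B,\eps)$}\label{alg:dominate}
\begin{algorithmic}[1]
\State $J\gets\lceil4nm/\eps\rceil^2$, \ $\theta\gets1/(m\sqrt J)$, \ $y^1\gets0$
\For{$t=1,\dots,J$}
\State let $\hat s^t$ be a fresh one-sample estimate of $s(y^t)$
\State let $y^{t+1}$ be the Euclidean projection of $y^t+\theta\hat s^t$ onto $\mathcal K$
\EndFor
\State choose $t\in[J]$ uniformly at random, and \Return a fresh sample of $S(y^t)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:self}
For every $y\in\mathcal K$, we have $\ip{s(y)}{y}\le\eta m$.
\end{lemma}
\begin{proof}
For $i\notin H$, the event $i\in Z$ has probability $y_i/\eta$ and is independent of $R$ and $Z\setminus\{i\}$. Hence $y_is_i(y)=\eta\sum_k\E\big[\mathbf 1_{i\in Z}\,R_i^k/R^k(Z)\big]$. For each $k$, the fractions add up to at most one over $i\in Z$.
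\end{proof}

Fix an adaptive policy as in the theorem, and let $y_i^*=\Pr[i\in O]$. Then $y^*\in\mathcal K$.

\begin{lemma}\label{lem:fail}
For every $y\in\mathcal K$, the set $S=S(y)$ satisfies
\[
\Pr\big[R^k(S)<R^k(O)\text{ for some }k\big]\le2\ip{s(y)}{y^*} .
\]
\end{lemma}
\begin{proof}
Let $\tilde R_i=R_i$ for $i\notin O$, and let $\tilde R_i$ be a fresh independent copy of $R_i$ for $i\in O$. Given the policy's transcript, $\tilde R$ has the original product distribution. So $(\tilde R,Z)$ is independent of the transcript.

Fix $k$. For $i\in O\setminus H$, let $W_i=\tilde R_i^k$ if $i\in Z$, and $W_i=R_i^k$ otherwise. Let $W=\sum_{i\in O\setminus H}W_i$.

Suppose that $R^k(S)<R^k(O)$. Then $R^k(Z\setminus O)\le R^k(S\setminus O)<R^k(O\setminus S)$. Adding $\tilde R^k(Z\cap O)$ to both ends gives $\tilde R^k(Z)<W$. Therefore $W_i+\tilde R^k(Z\setminus\{i\})<2W$ for each $i\in O\setminus H$, and so
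\begin{equation}\label{eq:half}
\sum_{i\in O\setminus H}\frac{W_i}{W_i+\tilde R^k(Z\setminus\{i\})}\ge\frac12 .
\end{equation}

Now fix $i\notin H$ and condition on $i\in O$. The reward $R_i$ keeps its original distribution, and it is part of the transcript. Hence $R_i$, $\tilde R_i$, $\mathbf 1_{i\in Z}$ and $\tilde R^k(Z\setminus\{i\})$ are independent, with their original distributions. So $W_i$ is distributed as $R_i^k$ and is independent of $\tilde R^k(Z\setminus\{i\})$. The conditional expectation of the $i$-th fraction in \eqref{eq:half} is thus the $k$-th summand of $s_i(y)$.

Apply Markov's inequality to the sum in \eqref{eq:half}, and add over $k$.
\end{proof}

\paragraph{Completing the proof.}
We use the standard analysis of online gradient ascent \cite{Zin03}. Projection onto $\mathcal K$ does not increase the distance to $y^*$, so
\[
\|y^{t+1}-y^*\|^2\le\|y^t-y^*\|^2-2\theta\ip{\hat s^t}{y^*-y^t}+\theta^2nm^2 .
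\]
Sum over $t$ and use $\|y^1-y^*\|^2\le n$. This gives $\frac1J\sum_t\ip{\hat s^t}{y^*-y^t}\le nm/\sqrt J\le\eps/4$. Since $\E[\hat s^t\mid y^t]=s(y^t)$, Lemma~\ref{lem:self} yields
\[
\frac1J\sum_t\E\ip{s(y^t)}{y^*}\le\eta m+\frac\eps4=\frac\eps2 .
\]
By Lemma~\ref{lem:fail}, the returned set fails with probability at most $\eps$. This proves Theorem~\ref{thm:dominate}. \qed

\section{Explainable $d$-Halfspace Evaluation}\label{sec:explain}

We prove a more general result. Call a set $U\subseteq\R_+^m$ \emph{upward closed} if $r\in U$ and $r'\ge r$ imply $r'\in U$. In the \emph{vector covering} problem, a policy must test items until their total reward lies in such a set $U$. We assume that $R([n])\in U$ always holds and that $0\notin U$. We allow a setup cost $\kappa\ge0$. Let $\OPT$ denote both an optimal adaptive policy and its random cost.

\begin{theorem}\label{thm:cover}
Vector covering has a randomized polynomial-time non-adaptive policy with expected cost at most $136\,m\cdot\E[\OPT]$. Its order of tests does not depend on $U$.
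\end{theorem}

We use doubling phases, as in \cite{ENS17,GGN}. Let $b=\kappa+\min_ic_i$, so that $\OPT\ge b$, and let $B_\ell=2^\ell b$. For $\ell=0,1,\dots$, let $N_\ell$ be the set of items not yet listed, and list the batch
\[
S_\ell=\textsc{Dominate}(N_\ell,B_\ell,1/4).
\]
In the first phase with $B_\ell\ge c([n])$, list all the remaining items instead. The policy tests the batches in order, until the total reward lies in $U$.

Let $u_\ell$ be the probability that it has not finished after phase $\ell$, with $u_{-1}=1$. Let $u_\ell^*=\Pr[\OPT>B_\ell]$.

\begin{lemma}\label{lem:phase}
For all $\ell\ge0$, we have $u_\ell\le\frac14u_{\ell-1}+u_\ell^*$.
\end{lemma}
\begin{proof}
From the last phase onward, $u_\ell=0$. For an earlier phase, condition on the previous batches and their rewards, and suppose that the policy has not finished. Consider the policy on $N_\ell$ that simulates $\OPT$, uses the known rewards for items outside $N_\ell$, and halts before the cost of $\OPT$ would exceed $B_\ell$. Its tested set $O$ has $c(O)\le B_\ell$.

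By Theorem~\ref{thm:dominate}, $R(S_\ell)\ge R(O)$ in every coordinate with probability at least $3/4$. If this happens and $\OPT\le B_\ell$, then our total reward is at least that of $\OPT$ in every coordinate, so it lies in $U$. The conditional probability of not finishing is therefore at most $\frac14$ plus the conditional probability that $\OPT>B_\ell$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Given the earlier phases, phase $\ell$ has expected cost at most $\kappa+16mB_\ell\le17mB_\ell$. So the expected total cost is at most $17mb\,\Gamma$, where $\Gamma=\sum_{\ell\ge0}2^\ell u_{\ell-1}$ is finite. By Lemma~\ref{lem:phase},
\[
\Gamma=1+2\sum_{\ell\ge0}2^\ell u_\ell\le1+\frac\Gamma2+2\sum_{\ell\ge0}2^\ell u_\ell^* .
\]
Every realization satisfies $\sum_\ell2^\ell\,\mathbf 1[\OPT>2^\ell b]\le2\,\OPT/b-1$. Hence $\Gamma\le8\,\E[\OPT]/b$.
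\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explain}]
\emph{Upper bound.} As in \cite{GGN}, give each item two nonnegative rewards for each halfspace $k$:
\[
R_i^{k,1}=w_{ki}X_i-\min\{0,w_{ki}\},\qquad R_i^{k,0}=\max\{0,w_{ki}\}-w_{ki}X_i .
\]
The outcomes in a set $S$ force $h_k=1$ exactly when $R^{k,1}(S)\ge t_k-\sum_i\min\{0,w_{ki}\}$. They force $h_k=0$ exactly when $R^{k,0}(S)>\sum_i\max\{0,w_{ki}\}-t_k$.

Let $U\subseteq\R_+^{2d}$ consist of the vectors that meet these inequalities for every entry of some partial assignment that determines $g$. Then $U$ is upward closed, and $S$ provides a witness exactly when $R(S)\in U$. If $0\in U$, no tests are needed. Otherwise, Theorem~\ref{thm:cover} with $m=2d$ gives the ratio $272d$. (If the reward vector of an item does not reveal $X_i$, then all its weights are zero and it can be discarded.) By averaging, some deterministic order does as well.

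\emph{Lower bound.} We use the address function, a standard example for adaptivity gaps \cite{HKLW22}. It suffices to consider $d=2^a$ with $a\ge1$. There are $a$ address bits of cost $1/a$ each, and $d$ data bits of cost $1$ each, all uniformly random. Halfspace $k$ is the clause ``the address is not $k$, or data bit $k$ is $1$''. The intersection of these halfspaces equals the addressed data bit. Testing the address and then that bit gives a witness at cost $2$.

Now take any non-adaptive policy with error at most $1/4$. When it does not test the addressed bit, its guess is wrong with probability $1/2$. So it tests that bit with probability at least $1/2$. The position of the addressed bit among the data bits in its order is uniform on $[d]$. Hence, with probability at least $1/4$, the policy tests more than $d/4$ data bits. Its expected cost is at least $d/16$.
\end{proof}

\section{Batch Costs and Few Rounds}\label{sec:batch}

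\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Theorem~\ref{thm:greedy} was proved for general batch costs, and the arguments in \S\ref{sec:apps} do not involve the cost function. This gives the first statement.

For the second, let the costs be additive, and define $C(A)=B+c(A)$ for nonempty $A$. This is a setup cost, so $\alpha=1$. A competitor with $\E[c(Q)]\le B$ has $\E[C(Q)]\le2B$, however many rounds it uses. Run Algorithm~\ref{alg:greedy} with the cost function $C$ and the budget $2B$. Its error guarantee is unchanged, and
\[
B\cdot\E[\text{number of rounds}]+\E[\text{additive cost}]\le2KB .
\]
Both claimed bounds follow.
\end{proof}

\section{Conclusions}

When a small extra error is allowed, stability under noise is enough for a constant-factor approximation in sequential testing, and imperfect tests provide this stability for every function. When a witness for a function of $d$ halfspaces is required, the adaptivity gap is $\Theta(d)$.

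We do not know the best exponents of $\beta$, $\delta$ and $\eps$ in our bounds. In particular, we leave open whether $O(\log d)$ is achievable for intersections of halfspaces at constant $\eps$. Our lower bound applies only to non-adaptive policies. We have not optimized constants or running times, and we have not evaluated the algorithms experimentally.

\end{document}
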